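# The first Cheeger constant of a large simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshulam and Wallach proved that the first Cheeger constant of the simplex with $n$ vertices is at least $n/3$. Kozlov showed that equality holds whenever $n$ is not a power of $2$, and conjectured that it fails for every power of $2$. We disprove this conjecture and show that
$$h_1(\Delta^{[n]})=n/3\quad\text{for all sufficiently large } n.$$
We also show that every graph is an induced subgraph of an extremal graph for this problem, which disproves the other three conjectures in Kozlov's paper. The extremal graphs are built recursively from Kerdock codes and from projective planes with two Baer subplanes removed.

## 1. Introduction

Coboundary expansion was introduced by Linial and Meshulam [LM] and by Gromov [Gr]. It assigns to a simplicial complex $X$ a sequence of Cheeger constants $h_k(X)$, the first of which, $h_0$, is the edge expansion of a graph. The basic example is the simplex $\Delta^{[n]}$ on $n$ vertices. Its expansion underlies the homological connectivity threshold for random complexes [LM, MW] and Gromov's overlap theorem. See [MaW, KMS] for refinements, and [KM] for exact computations in other complexes.

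Set $h(n):=h_1(\Delta^{[n]})$, with coefficients in $\mathbb Z_2$. Meshulam and Wallach [MW] proved that $h(n)\ge n/3$, with equality when $3\mid n$. Kozlov [Ko] used staircase graphs to prove equality for every $n$ with an odd divisor greater than $1$. For powers of $2$ he obtained $h(n)=n/3+O(1/n)$, and he found that $h(4)=2$ and $h(8)=20/7$. He conjectured that $h(n)>n/3$ for every power of $2$ [Ko, Conjecture 5.1]. He also conjectured that the extremal graphs are triangle-free, bipartite, and, with one exception, staircase graphs [Ko, Conjectures 5.2–5.4].

We show that all four conjectures are false. Our main result, Theorem 4.3, is that
$$h(n)=n/3\quad\text{for all but finitely many } n.$$
The exceptions are $4,8,\dots,2^{\alpha_0}$ for some $\alpha_0\ge3$. The proof is effective, but it gives a very large bound on $\alpha_0$, and we do not decide the case $n=16$. Theorem 4.1 shows that the extremal graphs have no forbidden induced subgraphs.

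The equality $h(n)=n/3$ follows from the existence of a symmetric $n\times n$ sign matrix, not of rank one, whose quadratic form is maximized over the cube at each of its own rows. Our building blocks for such matrices all have an odd factor in their size. We remove it by giving two classes of vertices different multiplicities. The rows in the two classes must then have exactly the same value, which is a quadratic Diophantine equation.

To solve this equation we construct a supply of matrices whose value can be prescribed exactly. The key tool is an operation that adds the values of two matrices, up to an affine change, without multiplying their sizes.

Several ingredients are classical. The passage from graphs to sign matrices is the switching of van Lint and Seidel [vLS]. The circle kernels of Lemma 2.3 are Kozlov's staircase graphs in another form. The unbiased bases come from [CS, CCKS]. Attaching sign vectors to the lines through each point of a design is an idea of Goethals and Seidel [GS]; see also the Steiner frames of [FMT].

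Section 2 introduces kernels and templates, and shows how kernels are substituted into a template. Section 3 constructs the two families of templates that we need. Section 4 derives the main theorems, and Section 5 lists open problems. The Appendix contains the proofs of three lemmas.

## 2. Kernels and templates

### 2.1. From graphs to kernels

A graph $G$ is *cut-minimal* if at most half of the pairs across any cut are edges. Let $t(G)$ be the number of triples spanning an odd number of edges. By [Ko, Section 2], $h(n)$ is the minimum of $t(G)/|E(G)|$ over cut-minimal graphs with $n$ vertices and at least one edge. The minimizers are called *Cheeger graphs*.

We regard a function $K$ of two variables on a measure space as an integral operator, and write $K_u:=K(u,\cdot)$ for its rows. A *state* is a function with values in $[-1,1]$. Its *defect* is $\operatorname{def}(x):=\int(1-|x|)$.

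**Definition 2.1.** A *kernel* is a symmetric function $K:\Omega^2\to\{\pm1\}$, equal to $1$ on the diagonal, where $\Omega$ is a measure space isomorphic to a bounded interval. We require that, for some $n$, the space $\Omega$ can be cut into $n$ cells of equal measure with $K$ constant on products of cells. Any such $n$ is a *size* of $K$.

The kernel is *$\kappa$-robust*, where $\kappa>0$, if $E:=\langle K_u,KK_u\rangle$ does not depend on $u$, and
$$\langle x,Ky\rangle+\kappa\big(\operatorname{def}(x)^2+\operatorname{def}(y)^2\big)\le E$$
for all states $x,y$. Its *value* is $e(K):=E/|\Omega|^2\in[0,1]$.

These notions are unchanged by rescaling the measure, and every multiple of a size is a size. When kernels of a common size are used together, we place them on $[0,1]$ with consecutive intervals as cells.

**Proposition 2.2.** *If there is a robust kernel of size $n$ and value less than $1$, then $h(n)=n/3$.*

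**Proof.** View the kernel as an $n\times n$ matrix $S$. Conjugate it by a diagonal sign matrix so that its first row is $\mathbf 1$, and let $G$ be the graph of negative entries. The form $x^TSx$ is maximized over $\{\pm1\}^n$ at $\mathbf 1$, which says that $G$ is cut-minimal. The maximum is $n^2-4|E(G)|$, so $G$ has an edge. Every row attains this maximum, so
$$n\big(n^2-4|E(G)|\big)=\operatorname{tr}S^3=n^3-12\,t(G).$$
Thus $t(G)/|E(G)|=n/3$. The opposite inequality $h(n)\ge n/3$ is the Meshulam–Wallach bound. ∎

For odd $N$, the *circle kernel* of size $N$ is $\operatorname{sign}\cos(\pi(i-j)/N)$, where $1\le i,j\le N$. The following lemma is proved in the Appendix.

**Lemma 2.3.** *The circle kernel is $\frac18$-robust and has value $\frac12(1+N^{-2})$.*

### 2.2. Templates and their fillings

A *template* is a symmetric function $T:V^2\to\{0,\pm1\}$, equal to $1$ on the diagonal, on a finite set $V$ with positive weights. Pairs on which $T$ vanishes are called *soft*, and each soft pair has a colour $c\in\{1,2\}$.

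For $u\in V$, let $Z_u^c$ be the set of elements forming a soft pair of colour $c$ with $u$. Set $Z_u:=Z_u^1\cup Z_u^2$ and $H_u:=V\setminus Z_u$. Put $E_u:=\langle T_u,TT_u\rangle$, and let $g_u^c$ be the measure of the set of ordered soft pairs of colour $c$ inside $Z_u^c$.

**Definition 2.4.** Let $0<16\kappa'\le\kappa\le1$. A template is *$(\kappa,\kappa')$-admissible* if there are nonnegative numbers $\eta,\rho,\zeta,\lambda$, with $\eta\ge3(\rho+\zeta)$, satisfying the following conditions.

* **(A1)** For each $u$, we have $TT_u=0$ on $Z_u$, and $T_u\cdot TT_u\ge\eta$ on $H_u$.
* **(A2)** For each $u$, the set $Z_u$ has measure at most $\zeta$. Every soft pair of colour $c$ inside $Z_u$ lies inside $Z_u^c$. Every element of $Z_u^c$ is soft with a subset of $Z_u^c$ of measure at least $\zeta/4$. The restriction of $T$ to $Z_u$ has operator norm at most $\kappa\zeta/4$.
* **(A3)** All eigenvalues of $T$ are at least $-\lambda$. Every state $s$ with
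$$\langle s,Ts\rangle+(\lambda+2\zeta)\operatorname{def}(s)+8\kappa'\operatorname{def}(s)^2\ge\min_uE_u$$
is within $L^1$-distance $\rho$ of $T_u$ or $-T_u$, for some $u$.

Let $K_1,K_2$ be kernels on $[0,1]$, and give $\{\pm1\}^2$ the uniform probability measure. The *filling* of $T$ is the following kernel on $V\times[0,1]\times\{\pm1\}^2$:
$$S\big((v,\omega,\varepsilon),(v',\omega',\varepsilon')\big):=\begin{cases}T(v,v')&\text{if }T(v,v')\ne0,\\ \varepsilon_c\varepsilon'_cK_c(\omega,\omega')&\text{if }\{v,v'\}\text{ is soft of colour }c.\end{cases}$$
Both inputs use the same variable $\omega$. Hence, if $V$ has equal weights and $K_1,K_2$ both have size $n$, then $S$ has size $4n\cdot\#V$.

**Lemma 2.5.** *Let $T$ be $(\kappa,\kappa')$-admissible, and let $K_1,K_2$ be $\kappa$-robust. Suppose that*
$$E:=E_u+g_u^1e(K_1)+g_u^2e(K_2)$$
*does not depend on $u$. Then $S$ is $\kappa'$-robust, with value $E/|V|^2$, where $|V|$ is the total weight.*

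**Proof.** For a state $x$, let $\bar x(v)$ be its average over $(\omega,\varepsilon)$, and put $x_v^c(\omega):=\mathbb E_\varepsilon[\varepsilon_cx(v,\omega,\varepsilon)]$. Then
$$\langle x,Sy\rangle=\langle\bar x,T\bar y\rangle+\sum_c\iint_{\text{soft of colour }c}\langle x_v^c,K_cy_{v'}^c\rangle.\tag{2.1}$$
Taking $x=y$ to be a row of $S$ gives $E$. Since $|\mathbb E_\varepsilon x|+|x_v^c|\le1$ pointwise, we have
$$|\bar x(v)|\le\operatorname{def}(x_v^c),\qquad |\langle x_v^c,K_cy_{v'}^c\rangle|\le\min\{1-|\bar x(v)|,\,1-|\bar y(v')|\}.\tag{2.2}$$

Put $\Psi:=\langle x,Sy\rangle+\kappa'(\operatorname{def}(x)^2+\operatorname{def}(y)^2)$. We assume that $\Psi\ge E$ and prove that $\Psi\le E$.

Set $s:=(\bar x+\bar y)/2$ and $s':=(\bar x-\bar y)/2$. Since $|s'|\le1-|s|$,
$$\langle\bar x,T\bar y\rangle=\langle s,Ts\rangle-\langle s',Ts'\rangle\le\langle s,Ts\rangle+\lambda\operatorname{def}(s).$$
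Also $\operatorname{def}(x)\le\operatorname{def}(\bar x)\le2\operatorname{def}(s)$, and likewise for $y$. By (2.2), the soft terms in (2.1) total at most $2\zeta\operatorname{def}(s)$. So (A3) applies. After negating both $x$ and $y$ if necessary, we have $\|s-T_u\|_1\le\rho$ for some $u$.

Put $D_x:=\int_{H_u}(1-T_u\bar x)$, and define $\delta_x(v):=\operatorname{def}(x_v^c)$ for $v\in Z_u^c$. Define $D_y,\delta_y$ in the same way. Then $D:=D_x+D_y\le2\rho$. Write $Y:=\|\delta_x\|_2^2+\|\delta_y\|_2^2$.

Expanding around $T_u$, and using (A1), (A2) and (2.2), gives
$$\langle\bar x,T\bar y\rangle\le E_u-\eta D+(2\rho+\zeta)D+\tfrac18\kappa\zeta Y.$$
Soft pairs with an end in $H_u$ contribute at most $\zeta D$. By robustness of $K_1,K_2$ and by (A2), the soft pairs inside $Z_u$ contribute at most $E-E_u-\frac14\kappa\zeta Y$. Finally, $\operatorname{def}(x)\le D_x+\sqrt\zeta\,\|\delta_x\|_2$, so
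$$\operatorname{def}(x)^2+\operatorname{def}(y)^2\le4\rho D+2\zeta Y.$$
Adding these estimates gives $\Psi\le E$, because $\eta\ge3(\rho+\zeta)$ and $\kappa'\le\kappa/16$. ∎

## 3. Two families of templates

In this section all implied constants are absolute, and $c$ in an inequality denotes a positive absolute constant. For a state $s$ and a real function $z$, put
$$\Delta(s,z):=\int\big((s-z)^2+1-s^2\big).$$
This quantity is at least $\int(|z|-1)^2$, and at least $\operatorname{def}(s)$.

### 3.1. Kerdock frames

Let $d$ be a power of $4$ and put $M:=d/2+1$. There are $M$ orthonormal bases of $\mathbb R^d$ such that vectors from different bases have inner product $\pm d^{-1/2}$ [CS, CCKS]. Let $\Theta$ be their union, and put $\Theta^\pm:=\Theta\cup(-\Theta)$.

The tensor $\sum_{\theta\in\Theta}\theta^{\otimes4}$ has squared norm $3dM/2$. Its average over all rotations has squared norm $3(dM)^2/(d(d+2))$, which is the same number. So the tensor is rotation invariant, and
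$$\sum_{\theta\in\Theta}\langle y,\theta\rangle^4=\tfrac32|y|^4\qquad(y\in\mathbb R^d).\tag{3.1}$$

Write $z_y(\theta):=\sqrt d\,\langle y,\theta\rangle$. For uniformly random $\theta$, we have $\mathbb Ez_y^2=|y|^2$ and $\mathbb Ez_y^4=\frac{3d}{d+2}|y|^4$. Define $B$ on $\Theta^\pm$ by $B(\theta,\pm\theta):=\pm1$, and by $B(\theta,\theta'):=\sqrt d\,\langle\theta,\theta'\rangle$ otherwise. The next lemma is proved in the Appendix.

**Lemma 3.1.** *Let $1/d\le\epsilon=o(d^{-1/2})$, and suppose that $\mathbb E(|z_y|-1)^2=O(\epsilon)$. Then $|y-\theta_0|^2=O(\epsilon)$ for some $\theta_0\in\Theta^\pm$. Moreover,*
$$\|s-B_{\theta_0}\|_1=O\big(\epsilon+\Delta(s,z_y)\big)$$
*for every state $s$ on a probability space carrying a uniformly random vector of $\Theta$ or of $\Theta^\pm$.*

### 3.2. Kerdock templates

Give each vector of the $i$-th basis weight $w_i$, and put $W:=\sum_iw_i$. The *Kerdock template* is $B$ on the weighted set $\Theta$. Its soft pairs are the pairs within a basis. Each basis is assigned a colour, which it passes to its soft pairs.

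**Proposition 3.2.** *If $d$ is large and $\max w_i\le2\min w_i$, then the Kerdock template is $(d^{-0.64},d^{-0.68})$-admissible. For $u$ in the $i$-th basis, of colour $c$, we have $g_u^c=(d-1)(d-2)w_i^2$ and*
$$E_u=E_*-2d(\sqrt d-1)Ww_i+(\sqrt d-1)^2(2\sqrt d+1)w_i^2,\tag{3.2}$$
*where $E_*:=d^{3/2}W^2-(d^{3/2}-d)\sum_jw_j^2$.*

**Proof.** Rescale so that $1\le w_i\le2$. The function $BB_u$ equals $d(W-w_i)+w_i$ at $u$, and it vanishes on the rest of the $i$-th basis. On the $j$-th basis, for $j\ne i$, it equals
$$\big(\sqrt d\,(W-w_i-w_j)+w_i+w_j\big)B_u.$$
This gives (3.2), and (A1) with $\eta=\sqrt d\,(W-4)$. Condition (A2) holds with $\zeta=2(d-1)$, since $B$ is diagonal on $Z_u$.

As a matrix, $B$ is $\sqrt d$ times the Gram matrix of $\Theta$, minus $(\sqrt d-1)I$. So we may take $\lambda=2\sqrt d$. Given a state $s$, put $y:=(W\sqrt d)^{-1}\int s(\theta)\theta$ and $\Delta:=\Delta(s,z_y)$. Then $\Delta=dW(1-|y|^2)$, and
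$$\langle s,Bs\rangle\le\sqrt d\,W(dW-\Delta).$$
On the other hand, $E_u=d^{3/2}W^2-O(d^{5/2})$. The two defect terms in (A3) are $o(d^{3/2})\Delta$. The inequality in (A3) therefore forces $\Delta=O(d)$. Lemma 3.1, with $\epsilon=1/d$, gives $\rho=O(d)=o(\eta)$. ∎

### 3.3. The definition of Baer templates

Each row of a Kerdock template meets only one colour. We now build a template in which every row meets both. Let $q$ be a large power of $16$, and put
$$d:=q^{3/2},\qquad k:=q-2,\qquad\sigma:=q-\sqrt q-2.$$

*The plane.* The projective plane of order $q$ can be partitioned into Baer subplanes [Hi, Chapter 4]. Every line meets one of them in $\sqrt q+1$ points, and each of the others in one point. Delete two of these subplanes, $\Pi_1$ and $\Pi_2$, and let $P$ be the set of remaining points. Thus $|P|=q^2-q-2\sqrt q-1$.

A line is *short of colour $c$* if it meets $\Pi_c$ in $\sqrt q+1$ points. All other lines are *long*. We use the following facts.

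* A long line has $k+1$ points in $P$ and two deleted points.
* A short line has $\sigma+1$ points in $P$, and the short lines of each colour partition $P$.
* Each point of $P$ lies on $q-1$ long lines.
* Each deleted point lies on more than $\sqrt q$ short lines.

*The code.* Take a Kerdock frame in $\mathbb R^q$ containing the standard basis. Multiply its other vectors by $\sqrt q$, and choose their signs so that the last coordinate is $1$. This gives a set $\mathcal C\subset\{\pm1\}^q$ of $q^2/2$ vectors, divided into $q/2$ bases. On each of these bases, the coordinate functions $a_1,\dots,a_{q-1}$ are orthonormal and have mean zero.

We write $\mu\cdot a:=\sum_{i<q}\mu_ia_i$. For $a,a'\in\mathcal C$, the number $a\cdot a'$ equals $q-1$ if $a=a'$. It equals $-1$ for distinct vectors of one basis, and $\pm\sqrt q-1$ otherwise. The following lemma is proved in the Appendix.

**Lemma 3.3.** *For $\mu\in\mathbb R^{q-1}$, put $\epsilon(\mu):=\mathbb E_{a\in\mathcal C}(|\mu\cdot a|-1)^2$.*

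1. *If all $|\mu_i|<0.99$, then $\epsilon(\mu)\ge(4-o(1))/q$.*
2. *If $0.99\le|\mu_i|\le1$, then $\mathbb E(\mu\cdot a-\operatorname{sign}(\mu_i)a_i)^2=O(\epsilon(\mu))$.*
3. *The number $\Phi:=\mathbb E_a|a'\cdot a|$ is the same for all $a'\in\mathcal C$. If $y\in\{\pm1\}^{q-1}$ is not the initial segment of an element of $\pm\mathcal C$, then $\mathbb E_a|y\cdot a|\le\Phi-q^{-1/2}$.*

*The template.* Let $X:=\mathcal C\times\Theta^\pm\times\Theta^\pm$, with the uniform probability measure, where $\Theta$ is the frame in dimension $d$. Put $V:=P\times X$, so that each point of $P$ carries mass $1$. At each point, label the long lines by $1,\dots,q-1$ arbitrarily, and write $a_\ell$ for the coordinate attached there to the line $\ell$.

For $u=(p,a,\theta_1,\theta_2)$ and $u'=(p',a',\theta'_1,\theta'_2)$, define
$$T(u,u'):=\begin{cases}a_\ell a'_\ell&\text{if }p\ne p'\text{ lie on a long line }\ell,\\ B(\theta_c,\theta'_c)&\text{if }p\ne p'\text{ lie on a short line of colour }c,\\ f(u,u')&\text{if }p=p'.\end{cases}$$
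Here $f(u,u'):=\operatorname{sign}(a\cdot a')$, with one exception: $f(u,u'):=1$ when $a\cdot a'=-1$, $\theta_1=\theta_1'$ and $\theta_2=\theta_2'$. A soft pair has the colour of its short line.

**Proposition 3.4.** *The Baer template $T$ is $(q^{-0.96},q^{-1.02})$-admissible. The number $E_u$ does not depend on $u$, and*
$$g_u^1=g_u^2=\frac{\sigma(\sigma-1)(d-1)(d-2)}{(dM)^2}.$$

The proof occupies the next two subsections.

### 3.4. The rows of a Baer template

Let $U_c\subset L^2(X)$ be the space of odd functions of $\theta_c$ alone. The spaces $U_1$, $U_2$ and $\mathbb Ra_\ell$ are mutually orthogonal. The block of $T$ between two distinct points involves only the space belonging to the line that joins them.

On $U_c$, the operator $B$ has eigenvalue $\gamma=d^{-1/2}(1-O(1/d))$ on the linear functions. On their orthogonal complement it has eigenvalue $-\gamma'$, where $0<\gamma'=O(d^{-3/2})$. Note that $\sigma\gamma\sim q^{1/4}$.

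Put $b(\theta,\theta'):=(BB_\theta)(\theta')$. By the computation in Proposition 3.2,
$$b(\theta,\theta')=B(\theta,\theta')\cdot\begin{cases}1-O(1/d)&\text{if }\theta'=\pm\theta,\\ d^{-1/2}(1-O(1/d))&\text{otherwise.}\end{cases}$$
Also, $\gamma_0:=\langle B_\theta,BB_\theta\rangle=\gamma(1-O(1/d))$ is independent of $\theta$.

Next consider $f$. On $\mathcal C$, let $\Gamma$ be the full Gram matrix, and let $J_0$ be the indicator of lying in the same basis. Write $J$ for an all-ones matrix. As a matrix,
$$f=\Big(\frac{\Gamma-qI}{\sqrt q}-J_0+2I\Big)\otimes J\otimes J+2(J_0-I)\otimes I\otimes I.$$
We have $\Gamma^2=\frac{q^2}2\Gamma$ and $\Gamma J_0=J_0\Gamma=qJ$. Hence $I,J_0,J,\Gamma$ span a commutative algebra whose elements have constant diagonal. It follows that $\langle f_u,ff_u\rangle$ is independent of $u$.

The same formula shows that the operator $f$ has norm $O(q^{-1/2})$. It acts on all the functions $a_\ell$ by one scalar $\varphi$, and on $U_1,U_2$ by the scalar $\varphi':=2(q-1)/\#X$. Comparing $f_u$ with $\operatorname{sign}(a\cdot a')$ gives $(q-1)\varphi=\Phi-\varphi'$.

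Fix $u=(o,a,\theta_1,\theta_2)$, and let $\ell_1,\ell_2$ be the short lines through $o$. We compute $TT_u$ at $(p,a',\theta'_1,\theta'_2)$.

* If $p\ne o$ lies on a long line through $o$, it equals $(k-1+2\varphi)T_u$.
* If $p\in\ell_c\setminus\{o\}$, it equals $(\sigma-1)b(\theta_c,\theta'_c)+2\varphi'B(\theta_c,\theta'_c)$.
* If $p=o$, it equals $k(a\cdot a')+\sigma\big(b(\theta_1,\theta'_1)+b(\theta_2,\theta'_2)\big)+O(1)$.

In the last case, recall that $k-\sigma=\sqrt q$. The second summand can therefore overturn the first only in the exceptional case in the definition of $f$. So this value always has the sign of $f$, and its absolute value is at least $\sqrt q/2$. Thus (A1) holds with $\eta=cq^{1/4}$.

Summing the contributions gives
$$E_u=(q-1)k(k-1+3\varphi)+2\sigma(\sigma-1)\gamma_0+6\sigma\varphi'\|B_\theta\|_2^2+\langle f_u,ff_u\rangle.$$
This is independent of $u$, and
$$E_u=(q-1)k(k-1+\varphi)+2k\Phi+2\sigma(\sigma-1)\gamma+O(1)=q^3-6q^2+o(q^2).\tag{3.3}$$

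We turn to (A2). The set $Z_u^c$ consists of the elements with $p\in\ell_c\setminus\{o\}$ and $\theta'_c\perp\theta_c$. Take $\zeta:=2\sigma(d-1)/(dM)=o(1)$. A point of $\ell_1\setminus\{o\}$ and a point of $\ell_2\setminus\{o\}$ are always joined by a long line. This gives the assertions about soft pairs in (A2), and the formula for $g_u^c$.

The restriction of $T$ to $Z_u$ has three parts.

* Pairs at the same point give an operator of norm at most $\zeta/(2\sigma)$.
* Pairs at distinct points of one line $\ell_c$ give norm at most $\zeta/(2(d-1))$, since they require $\theta'_c=\pm\theta''_c$.
* Pairs joining $\ell_1$ to $\ell_2$ give norm at most $\zeta/(2\sigma)$. This follows from Bessel's inequality for the functions $a_\ell$, because membership in $Z_u$ does not involve the coordinate in $\mathcal C$.

The total norm is $O(\zeta/q)$, which proves (A2).

Finally, the long lines, the short lines and the blocks $f$ contribute operators bounded below by $-1$, $-(\sigma+1)\gamma'-\gamma$ and $-1$, respectively. So $\lambda=O(1)$.

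### 3.5. Stability of Baer templates

Let $s$ satisfy the inequality in (A3), so that
$$\langle s,Ts\rangle+O(\operatorname{def}(s))+8q^{-1.02}\operatorname{def}(s)^2\ge E_u.\tag{3.4}$$
We show that $s$ is within $L^1$-distance $O(1)$ of a row or its negative. Since $\eta=cq^{1/4}$, this will finish the proof of Proposition 3.4.

Write $s_p$ for the restriction of $s$ to the point $p$. For a long line $\ell\ni p$, put $\hat s_p(\ell):=\mathbb E[s_pa_\ell]$. Let $\mu_\ell$ be the average of $\hat s_p(\ell)$ over $p\in\ell\cap P$. Define
$$L_p:=\sum_{\ell\ni p\text{ long}}\mu_\ell a_\ell,\qquad\Delta_p:=\Delta(s_p,L_p),\qquad\Delta:=\sum_{p\in P}\Delta_p=|P|-(q-1)\sum_\ell\mu_\ell^2.$$

**Step 1: $\Delta\le(3+o(1))q$.** The long lines contribute $(q-1)(|P|-\Delta)-\sum_p|\hat s_p|^2$ to $\langle s,Ts\rangle$, and we have $1-|\hat s_p|^2\le\Delta_p$. By orthogonality, the short lines contribute $O(q^{1/4})\Delta$. The blocks $f$ contribute $O(q^{3/2})$. Hence
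$$\langle s,Ts\rangle\le q^3-3q^2+O(q^{3/2})-(1-o(1))q\Delta.$$
The defect terms in (3.4) are $o(q)\Delta$. The claim now follows from (3.3).

**Step 2: many lines with large $|\mu_\ell|$ are concurrent.** Call a long line *heavy* if $|\mu_\ell|\ge0.99$. By Step 1 and Lemma 3.3(1), at most $(3/4+o(1))q^2$ points of $P$ lie on no heavy line. So there are at least $q/5$ heavy lines. There are $O(q)$ of them, because $\Delta\ge0$.

Let $\deg x$ be the number of heavy lines through a point $x$ of the full plane. If $p\in P$ and $\deg p\ge2$, then $\deg p=O(\Delta_p)$ by Lemma 3.3(2). Each heavy line contains just two deleted points. Therefore
$$\sum_{\deg x\ge2}\deg x=O(q).$$
Any two lines meet, so $\sum_x\deg x\,(\deg x-1)\ge cq^2$. Hence some point $o$ has $\deg o\ge cq$.

Every long line missing $o$ has at least $cq-2$ points of $P$ on heavy lines through $o$. Summing Lemma 3.3(2) over the points of those heavy lines gives
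$$\sum_{\ell\not\ni o}\mu_\ell^2=O(1).\tag{3.5}$$

**Step 3: $s$ is close to the pencil at $o$.** For $p\ne o$, let $R_p$ be the part of $L_p$ coming from lines that miss $o$. By (3.5), we have $\sum_{p\in\ell\setminus\{o\}}\|R_p\|_2^2=O(1)$ for every line $\ell$ through $o$. We use the inequality $\Delta_p\ge(\|L_p\|_2-1)^2$.

If $\ell\ni o$ is short, then $L_p=R_p$ on $\ell\setminus\{o\}$, so these points contribute at least $q-O(\sqrt q)$ to $\Delta$. By Step 1, the point $o$ lies on at most three short lines. Hence $o\in P$.

If $\ell\ni o$ is long, then
$$k(1-|\mu_\ell|)^2\le2\sum_{p\in\ell\setminus\{o\}}\Delta_p+O(1).\tag{3.6}$$
Summing over $\ell$ gives $\sum_{\ell\ni o}(1-|\mu_\ell|)^2=O(1)$. Consequently $\Delta_o\ge q-O(\sqrt q)$.

Thus $o$ and the two short lines $\ell_1,\ell_2$ through it already contribute $(3-o(1))q$ to $\Delta$. Call all other points of $P$ *regular*. They contribute $o(q)$ in total. By (3.6), every long line through $o$ is heavy.

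Put $y_\ell:=\operatorname{sign}\mu_\ell$ for these lines. Let $s^0$ equal $y_\ell a_\ell$ at the regular points of each such line $\ell$, and $0$ elsewhere. Let $\xi$ be the restriction of $s-s^0$ to the regular points. For $|s|\le1=|s^0|$ we have $2|s-s^0|=(s-s^0)^2+1-s^2$. Lemma 3.3(2) therefore gives
$$D:=\|\xi\|_1=o(q).$$

**Step 4: the precise estimate.** Let $z_c$ be the projection, onto the linear functions in $U_c$, of the average of $s_p$ over $p\in\ell_c\setminus\{o\}$. Put
$$\Delta^c:=\sum_{p\in\ell_c\setminus\{o\}}\Delta(s_p,z_c)=\sigma(1-\|z_c\|_2^2),\qquad Y:=\Delta^1+\Delta^2.$$
Let $s^*$ be the restriction of $s$ to $(\ell_1\cup\ell_2)\setminus\{o\}$. The components of $s^*$ orthogonal to $U_c$ on $\ell_c$, for $c=1,2$, have total squared norm at most $Y$. We expand $\langle s,Ts\rangle$ according to $s=s^0+\xi+s^*+s_o$.

*The regular points.* These contribute at most
$$(q-1)k(k-1+\varphi)-2(k-1+\varphi)D+D^2.$$

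*The regular points paired with $s^*$.* We have $\langle s^0,Ts^*\rangle=0$. A line missing $o$ has at most two points in $\ell_1\cup\ell_2$, and it sees only the components of $s^*$ just mentioned. Hence the restriction of $Ts^*$ to the regular points has squared norm $O(qY)$. Since $\|\xi\|_2^2\le2D$, it follows that
$$2\langle\xi,Ts^*\rangle\le qD/2+O(Y).$$

*The state $s^*$ paired with itself.* By the spectral decomposition of $B$, the pairs of distinct points on $\ell_c$ contribute at most
$$\sigma(\sigma-1)\gamma\|z_c\|_2^2+\sigma\gamma'=\sigma(\sigma-1)\gamma-(\sigma-1)\gamma\Delta^c+o(1).$$
The blocks $f$, and the long lines joining $\ell_1$ to $\ell_2$, contribute $O(Y+1)$.

*The terms involving $o$.* These contribute at most $2k\,\mathbb E|y\cdot a|+2D+O(\sigma\gamma)$.

Finally, $\operatorname{def}(s)\le D+Y+1$, and $\operatorname{def}(s)\le\Delta=O(q)$. So the defect terms in (3.4) are $O(D+Y+1)$. Comparing with (3.3), we obtain
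$$qD+cq^{1/4}Y+2k\big(\Phi-\mathbb E|y\cdot a|\big)=O(q^{1/4}).$$

By Lemma 3.3(3), all three terms on the left are nonnegative, and $y$ comes from an element of $\pm\mathcal C$. Also $D=O(1)$ and $Y=O(1)$. Apply Lemma 3.1 to $z_c$ with $\epsilon=1/q=o(d^{-1/2})$. It gives $\theta_c\in\Theta^\pm$ such that
$$\sum_{p\in\ell_c\setminus\{o\}}\|s_p-B_{\theta_c}\|_1=O(1).$$
The point $o$ has mass $1$, and $B_{-\theta}=-B_\theta$. Thus $s$ is within distance $O(1)$ of a row of $T$ or its negative. ∎

## 4. Applications of the templates

### 4.1. Induced subgraphs of Cheeger graphs

**Theorem 4.1.** *Every graph is an induced subgraph of a Cheeger graph.*

**Proof.** Fill a large Kerdock template, with equal weights, using the constant kernel $1$. By Lemmas 2.3 and 2.5 and Proposition 3.2, we obtain a robust kernel of size $n=4dM$. The eigenvalues of its matrix $S$ are $O(\sqrt d\,M+d)=o(n)$.

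The proof of Proposition 2.2 produces a Cheeger graph with adjacency matrix $(J-S')/2$, where $S'$ is conjugate to $S$. As $d\to\infty$, these graphs form a quasi-random sequence of density $1/2$. By [CGW], they eventually contain any fixed graph as an induced subgraph. ∎

In particular, Conjectures 5.2–5.4 of [Ko] are false.

### 4.2. Kernels with a prescribed value

Fix a large integer $j_0$. From now on, implied constants may depend on $j_0$. For $i\ge1$, put
$$q_i:=16^{\lceil1.1^ij_0\rceil},\qquad d_i:=q_i^{3/2}.$$
We define kernels of *level* $i$ recursively.

* The kernels of level $0$ are the circle kernels.
* For $1\le i\le4$, fill the Kerdock template of dimension $d_i$, with equal weights and one colour, using one kernel of level $i-1$.
* For $i\ge5$, fill the Baer template of order $q_i$ using any two kernels of level $i-1$.

Both kinds of template are $(q_i^{-0.96},q_i^{-1.02})$-admissible, and $q_{i+1}^{0.96}\ge q_i^{1.02}$. By Lemma 2.5 and induction, the kernels of level $i\ge1$ are $q_i^{-1.02}$-robust.

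Let $V_i$ be the underlying set of the $i$-th template. Its filling has value $\alpha_i+\beta_ie_1$ or $\alpha_i+\beta_i(e_1+e_2)$, where $e_1,e_2$ are the input values. The numbers $(\#V_i)^2\alpha_i$ and $(\#V_i)^2\beta_i$ are nonnegative integers.

A kernel of level $D\ge7$ thus depends on $2^{D-4}$ odd numbers $N_j$, the sizes of its circles. Its value is
$$A_D+C_D\sum_jN_j^{-2},$$
where $A_0=C_0=\frac12$, $C_i=\beta_iC_{i-1}$, and $A_i=\alpha_i+\beta_iA_{i-1}$ or $\alpha_i+2\beta_iA_{i-1}$, according as $i\le4$ or $i\ge5$. Write $A:=A_D$ and $C:=C_D$. Taking all $N_j=1$ shows that $0\le A<A+C\le1$.

Let $n_0$ be the odd part of $\prod_{i\le D}\#V_i$. If every $N_j$ divides $m$, then the kernel has a size equal to $n_0m$ times a power of $2$. We have $n_0^2A\in\mathbb Z[\frac12]$ and $n_0^2C=n_1/2^l$, where $n_1$ is an odd integer.

We need the $2$-adic valuations $\nu$ of these constants. Put $s_i:=\log_2q_i$. Propositions 3.2 and 3.4 give
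$$\begin{array}{lll}\nu(\beta_i)=1-3s_i,&\nu(\alpha_i)\ge-3s_i&(i\le4),\\ \nu(\beta_i)=2-3s_i,&\nu(\alpha_i)\ge-10s_i-2&(i\ge5).\end{array}$$
Hence $\nu(\alpha_i/C_i)\ge0$ for $i\le4$. For $i\ge5$ we have $s_{i-4}+\dots+s_i\ge4s_i$, so $\nu(\alpha_i/C_i)\ge3$. The recursion for $A_i/C_i$ includes a factor $2$ at every level $i\ge5$. Therefore
$$\nu(A/C)\ge3,\qquad l\ge4.\tag{4.1}$$

**Proposition 4.2.** *Let $D$ be large. Let $m=3^km'$ be an odd multiple of $n_1$, where $m'\le3^k$ and $2^D\le m\le\exp(1.5^D)$. Suppose that $e\in[A+C/2,\,A+C]$, and that $2e(n_0m)^2$ is an integer divisible by $n_1$. Then there is a kernel of level $D$ and value $e$, with a size equal to $n_0m$ times a power of $2$.*

**Proof.** Consider
$$R:=\frac{(e-A)m^2}{C}=\frac{2^l\big(e\,n_0^2m^2-A\,n_0^2m^2\big)}{n_1}\in[m^2/2,\,m^2].$$
The divisibility assumptions show that $R$ has no odd prime in its denominator. By (4.1), it is an integer divisible by $8$. It suffices to write $R$ as a sum of $2^{D-4}$ squares $x_j^2$ with $x_j\mid m$, since we can then take $N_j=m/x_j$.

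Equivalently, we must write $R-2^{D-4}$, a nonnegative multiple of $8$, as a sum of at most $2^{D-4}$ numbers $x^2-1$ with $x\mid m$. Consecutive divisors of $m$ have ratio at most $3$, and every $x^2-1$ is divisible by $8$.

Given a positive remainder $R'$, choose the largest divisor $x$ with $x^2-1\le R'$. Then $x\ge3$ and $R'\le9x^2-1\le10(x^2-1)$. Subtracting $x^2-1$ thus removes at least a tenth of the remainder. The process ends after $O(\log m)<2^{D-4}$ steps. ∎

### 4.3. Simplices whose number of vertices is a power of 2

**Theorem 4.3.** *We have $h_1(\Delta^{[n]})=n/3$ for all sufficiently large $n$.*

**Proof.** Odd multiples of circle sizes, and their doubles repeatedly, cover every $n$ that is not a power of $2$; this is the case settled in [Ko]. Since multiples of sizes are sizes, it suffices by Proposition 2.2 to find one robust kernel of value less than $1$ whose size is a power of $2$.

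Let $D$ be large, and put $\Lambda:=1.1^D$ and $Q:=3n_0n_1$. The logarithms of $Q$, $q_D$ and $1/C$ are $O(\Lambda)$.

**The equation.** We use a Kerdock template of dimension $d=r^2$, where $r$ is a power of $2$. Give $t$ of its bases weight $a$ and colour $1$. Give the remaining $t'=M-t$ bases weight $b$ and colour $2$. Thus $W=ta+t'b$.

We fill colour $1$ with a kernel of level $D$ and value $e$. We fill colour $2$ with a circle kernel of size $N$ and value $e':=(1+N^{-2})/2$. Put
$$\psi:=(r+1)(r^2-2),\qquad\chi:=(r-1)(2r+1).$$
By (3.2), after division by $r-1$, the condition in Lemma 2.5 that $E$ be independent of $u$ reads
$$\psi ea^2=\psi e'b^2+(a-b)\big(2r^2W-\chi(a+b)\big).\tag{4.2}$$
We will choose $r,N,t',a,b$ so that $W$ is a power of $2$, and so that the number $e$ defined by (4.2) satisfies the hypotheses of Proposition 4.2.

**The choice of $r$.** Write $\psi=2\psi_1\psi_2$, where every prime factor of $\psi_1$ divides $Q$, and $\psi_2$ is coprime to $2Q$. We claim that there is $r=2^j$, with $j=\Lambda^3+O(\Lambda)$, for which $\log\psi_1=O(\Lambda^2)$.

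The number $Q$ has $K=O(\Lambda)$ prime factors. Consider $K+1$ consecutive exponents $j$ near $\Lambda^3$. For each prime $p\mid Q$, discard an exponent at which the $p$-adic valuation of $\psi$ is largest. Choose a remaining exponent.

For this choice, the power of each such $p$ in $\psi$ divides $\gcd(\psi(x),\psi(2^ix))$ for some integer $x$ and some $1\le i\le K$. Here $\psi$ is regarded as a polynomial. The gcd divides the resultant of $\psi(x)$ and $\psi(2^ix)$, which is a nonzero integer of absolute value $2^{O(K)}$. This proves the claim.

Consequently, $Q_1:=Q\psi_1$, $q_D$ and $1/C$ are all $r^{o(1)}$.

**The choice of $N$ and $t'$.** First choose a unit residue class for $N$ modulo $Q_1$ such that $\psi e'+\chi$ is a unit modulo $Q_1$. This can be done separately for each prime $p\mid Q$.

* If $p\mid r+1$, then $\chi\equiv2\pmod p$.
* If $p\mid r^2-2$, then $\chi\equiv3-r\pmod p$. This could vanish only for $p=7$ and $r\equiv3\pmod 7$, which is impossible for a power of $2$.
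* If $p\nmid\psi$ and $p\ge5$, then $N^{-2}$ takes at least two values modulo $p$, and only one is forbidden.
* If $p=3\nmid\psi$, then $\chi\equiv0$ and $e'\equiv1\pmod 3$.

Next choose an odd number $t'$ with $0<t'<M$, coprime to $M$, such that
$$2r^2t'\equiv\psi e'+\chi\pmod{Q_1}.\tag{4.3}$$
The relevant progression modulo $2Q_1$ consists of units and has at least $r$ terms below $M$. Inclusion–exclusion over the primes dividing $M$ gives a term coprime to $M$, since $M$ has $r^{o(1)}$ divisors.

Finally, choose $N=r^{O(1)}$ in its prescribed class modulo $Q_1$, coprime to $2tt'\psi$.

**The choice of $a$ and $b$.** Let $W$ be a sufficiently large fixed power of $r$, and let $3^k$ be the least power of $3$ exceeding $\sqrt W$. Impose the congruences
$$a\equiv1\ (\operatorname{mod}2),\quad a\equiv0\ (\operatorname{mod}3^kQ_1),\quad Ma\equiv W\ (\operatorname{mod}t'\psi_2),\quad ta\equiv W\ (\operatorname{mod}N).$$
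The four moduli are pairwise coprime. Also $M$ is invertible modulo $t'\psi_2$, because $\gcd(M,\psi)\mid3$ and $3\mid Q$, and $t$ is invertible modulo $N$. So the solutions form a progression with difference at most $\sqrt W\,r^{O(1)}$.

For any solution, $b:=(W-ta)/t'$ is an integer. We have $N\mid b$, and $\psi_2$ divides $a-b=(Ma-W)/t'$.

Put $x:=b/a$. Equation (4.2) says that $e=F(x)$, where
$$F(x):=e'x^2+(1-x)\,\frac{2r^2(t+t'x)-\chi(1+x)}{\psi}.$$
On the interval $|x-1|\le2/r$ we have $F'=O(r)$, and $F(1\mp2/r)=e'\pm2+o(1)$. Hence $F$ takes values in $[A+C/2,\,A+C]$ on a subinterval of length at least $cC/r$.

Since $a=W/(t+t'x)$, this subinterval corresponds to an interval of values of $a$ of length at least $W/r^6$. By the choice of $W$, that interval contains a solution of our congruences. Fix such a solution.

**Verification.** The right side of (4.2) is an integer divisible by $\psi_2$. Modulo $Q_1$ we have $a\equiv0$ and $W\equiv t'b$, so the right side is congruent to
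$$b^2(\psi e'+\chi-2r^2t'),$$
which is $0$ by (4.3). Therefore $2ea^2$ is an integer divisible by $Q$.

The number $m:=a/n_0$ is odd and divisible by $3^kn_1$. It satisfies $m/3^k\le3^k$, and $\log m$ has order $\Lambda^3=1.331^D$. Proposition 4.2 now supplies a kernel of level $D$, of value $e$, and of size $2^ia$ for some $i$.

Both input kernels are $d^{-0.64}$-robust, and $b/a=1+O(1/r)$. By Proposition 3.2, equation (4.2) and Lemma 2.5, the filling is robust. Its value is $O(d^{-1/2})<1$.

The circle kernel has size $2^ib$, because $N\mid b$. The filling is therefore constant on products of cells of measure $2^{-i-2}$, over both kinds of basis. Its total measure is $dW$. It thus has size $2^{i+2}dW$, which is a power of $2$. ∎

Since $h(2n)\le2h(n)$ [Ko, Section 6], equality at one power of $2$ implies equality at all larger ones. The exceptional values of $n$ are therefore $4,8,\dots,2^{\alpha_0}$ for some $\alpha_0\ge3$.

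## 5. Open problems

The construction above is surely much larger than necessary.

**Open problem 5.1.** Determine $\alpha_0$. In particular, is $h(16)=16/3$?

The Meshulam–Wallach bound in dimension $k$ is $h_k(\Delta^{[n]})\ge n/(k+2)$. For $k=0$ it is strict for every odd $n$. Theorem 4.3 shows that no such arithmetic obstruction persists for $k=1$.

**Open problem 5.2.** For fixed $k\ge2$, is $h_k(\Delta^{[n]})=n/(k+2)$ for all sufficiently large $n$?

## 6. Appendix

### 6.1. Proof of Lemma 2.3

Normalize the total measure to $1$. Let $y\in\{\pm1\}^N$, and extend it by $y_{j+N}=-y_j$. Then
$$N(Ky)(i)=\sum_{|j-i|<N/2}y_j$$
is an antiperiodic sequence of odd integers with steps $\pm2$. It takes the values $1$ and $-1$ at some pair of consecutive indices. Shift these indices to $0$ and $1$. Then
$$|(Ky)(j)|\le\tau_j:=\frac{2\min(j,N+1-j)-1}{N}\qquad(1\le j\le N).$$
The average of $\tau$ is $e:=(1+N^{-2})/2$. If $y$ is a row, then equality holds throughout and $Ky$ has the same signs as $y$. So every row satisfies $\langle y,Ky\rangle=e$.

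The set $\{\tau\le t\}$ has measure at most $2t$. Hence, for every state $x$,
$$e-\langle x,Ky\rangle\ge\int(1-|x|)\tau\ge\int_0^\infty(\operatorname{def}(x)-2t)_+\,dt=\tfrac14\operatorname{def}(x)^2.$$
By linearity this extends to all states $y$. Averaging it with the inequality obtained by exchanging $x$ and $y$ proves the lemma. ∎

### 6.2. Proof of Lemma 3.1

Write $z=z_y$. The hypothesis gives $|y|=1+o(1)$ and $\mathbb E|z^2-1|=o(1)$. Choose $R$ with $\sqrt d=o(R^2)$ and $R^2\epsilon=o(1)$, and put $U:=\{\theta\in\Theta:|z(\theta)|>R\}$.

Outside $U$ we have $(z^2-1)^2\le(R+1)^2(|z|-1)^2$. So the complement of $U$ contributes at most $1+o(1)$ to $\mathbb Ez^4=3+o(1)$. It follows that
$$\sum_{\theta\in U}\langle y,\theta\rangle^4\ge1-o(1).$$

The Gram matrix of $U$ has norm at most $1+|U|/\sqrt d$. Therefore
$$|U|R^2/d\le\sum_{\theta\in U}\langle y,\theta\rangle^2\le(1+|U|/\sqrt d)\,|y|^2.$$
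This forces $|U|=o(\sqrt d)$, so the middle sum is at most $1+o(1)$. Comparing the two sums, we find $\theta_0\in\Theta^\pm$ such that $y':=y-\theta_0$ has norm $o(1)$.

Outside the basis containing $\pm\theta_0$, we have $|z_{\theta_0}|=1$. There, $|z_{y'}|\le1$ implies $z_{y'}^2=(|z|-1)^2$, while $|z_{y'}|>1$ implies $z_{y'}^2\le z_{y'}^4$. The excluded basis contributes $|y'|^2/M$ to $\mathbb Ez_{y'}^2$. Hence
$$|y'|^2\le O(\epsilon)+3|y'|^4+|y'|^2/M,$$
which gives $|y'|^2=O(\epsilon)$.

For the last assertion, $\mathbb E(z_{\theta_0}-B_{\theta_0})^2=O(1/d)$, so $\mathbb E(z-B_{\theta_0})^2=O(\epsilon)$. The function $B_{\theta_0}$ vanishes on a set of measure $O(1/d)$. Elsewhere,
$$2|s-B_{\theta_0}|=(s-B_{\theta_0})^2+1-s^2.$$
The assertion follows from the triangle inequality. ∎

### 6.3. Proof of Lemma 3.3

View $\mu$ as a vector of $\mathbb R^q$ with last coordinate $0$. Suppose that $\epsilon(\mu)=O(1/q)$. Then $|\mu|=1+o(1)$, so the standard basis contributes $O(1/q)$ to the mean in Lemma 3.1, applied in dimension $q$. Hence $\mu$ is within distance $O(q^{-1/2})$ of a vector of the frame, up to sign. We use this in parts (1) and (3).

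(1) We may assume that $\epsilon(\mu)\le4/q$. The nearby vector is not a standard one, so it is $\pm a'/\sqrt q$ with $a'\in\mathcal C$. The term $a=a'$ contributes $(1-o(1))q$ to $\sum_a(|\mu\cdot a|-1)^2$. On the other $q-1$ vectors of its basis, $\sum(\mu\cdot a)^2=o(q)$, so these contribute another $(1-o(1))q$. Dividing by $q^2/2$ gives the claim.

(2) We may assume that $\mu_i>0$. Write $\mu\cdot a=\mu_ia_i+R$, and put $\varrho^2:=\mathbb ER^2$. We must show that $\varrho^2+(1-\mu_i)^2=O(\epsilon(\mu))$. If $\varrho^2\ge1/20$, this follows from $\epsilon(\mu)\ge(\|\mu\cdot a\|_2-1)^2$.

Suppose that $\varrho^2<1/20$. Where $|R|\le0.9$, we have $|\mu\cdot a|-1=\mu_i-1+a_iR$. The latter expression has mean square $(1-\mu_i)^2+\varrho^2$. Where $|R|>0.9$, its square is at most $2R^4$. By (3.1), $\mathbb ER^4\le3\varrho^4$. Thus
$$\epsilon(\mu)\ge(1-\mu_i)^2+\varrho^2-6\varrho^4,$$
which suffices.

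(3) Fix $a'\in\mathcal C$. On a basis not containing $a'$, the sign of $a'\cdot a$ is $\langle a',a\rangle/\sqrt q$, where the inner product uses all $q$ coordinates. The correlation of this sign with any coordinate $a_i$, including $a_q=1$, is $a'_i/\sqrt q$. So $|a'\cdot a|$ has mean $\sqrt q-1/\sqrt q$ on that basis. On the basis containing $a'$, its mean is $2(q-1)/q$. Hence $\Phi$ is independent of $a'$, and $\Phi=\sqrt q-O(q^{-1/2})$.

Now suppose that $\mathbb E|y\cdot a|>\Phi-q^{-1/2}$. Then $\epsilon(y/\sqrt q)=O(1/q)$. So, up to sign, $y$ differs from the initial segment of some $a'\in\mathcal C$ in $j=O(1)$ places.

Changing these places does not change the sign of $a'\cdot a$ on the other bases. It therefore lowers the mean of $|a'\cdot a|$ on each of them by $2j/\sqrt q$. The basis containing $a'$ has probability $2/q$. Consequently
$$\mathbb E|y\cdot a|=\Phi-2j/\sqrt q+O(j/q),$$
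which forces $j=0$. ∎
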